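\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1: \textit{#2}}\par\smallskip\noindent}

\title{Almost sure nodal asymptotics for random trigonometric\\ polynomials with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(a_k,b_k)_{k\ge1}$ be i.i.d.\ random vectors whose law is not a Dirac mass, and let $\NN_n$ be the number of zeros, over one period, of
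\[
f_n(t):=\frac1{\sqrt n}\sum_{k=1}^n a_k\cos(kt)+b_k\sin(kt).
\]
Angst and Poly proved that $\NN_n/n\to2/\sqrt3$ almost surely for i.i.d.\ symmetric coefficients with a finite fourth moment. We find the almost sure asymptotics of $\NN_n$ for every law. We show that
\begin{itemize}\setlength{\itemsep}{0pt}
\item[i)] almost surely, $\NN_n$ is within $o(n)$ of the mean number of zeros of the polynomial with the same amplitudes and independent uniform phases;
\item[ii)] $\NN_n/n\to2/\sqrt3$ almost surely if and only if the variance is finite, and otherwise the limit points of $\NN_n/n$ almost surely fill $[0,2]$;
\item[iii)] the convergence holds in probability, completely, or exponentially fast exactly when the coefficients are, respectively, in the Gaussian domain of attraction, in $\mathbb L^4$, or sub-Gaussian;
\item[iv)] when the variance is finite, independence can be replaced by stationarity and triviality of the remote past.
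\end{itemize}
The proofs combine two theorems of Salem--Zygmund type with a deterministic inequality that makes quantitative small ball estimates unnecessary.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and statement of the results}

\subsection{Introduction}

We first set up the notation. Let $(a_k,b_k)_{k\ge1}$ be random vectors of $\R^2$, defined on a probability space $(\Omega,\FF,\PP)$. We put
\[
c_k:=a_k-ib_k,\qquad Y_k:=|c_k|^2=a_k^2+b_k^2,\qquad B_n:=(Y_1+\dots+Y_n)^{1/2},
\]
\[
S_n(t):=\sum_{k=1}^n a_k\cos(kt)+b_k\sin(kt)=\re\sum_{k=1}^nc_ke^{ikt},\qquad f_n:=\frac{S_n}{\sqrt n}.
\]
The number of distinct zeros of a function $f$ in an interval $I$ is denoted by $\NN(f,I)$, with the convention $\NN(0,I)=0$. We abbreviate $\NN_n:=\NN(f_n,[0,2\pi))$, so that $0\le\NN_n\le2n$. We also use variables $X,\theta_1,\theta_2,\dots$ that are uniform on $\T:=\R/2\pi\Z$, independent of each other and of the coefficients. We write $\PP_X,\E_X$ and $\PP_\theta,\E_\theta$ for the corresponding laws and expectations. Our point of departure is the following result.

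\begin{theo}[Angst and Poly, Theorem 6 of \cite{AP21}]\label{th.AP}
Suppose that all the variables $a_k,b_k$ are i.i.d.\ and symmetric, with variance one and a finite fourth moment. Then $\PP$ almost surely, for every $[a,b]\subset[0,2\pi]$,
\begin{equation}\label{eq.law}
\lim_{n\to\infty}\frac{\NN(f_n,[a,b])}n=\frac{b-a}{\pi\sqrt3}.
\end{equation}
\end{theo}

In expectation, this limit goes back to Dunnage \cite{Dun66} in the Gaussian case. It was obtained by Flasche \cite{Fla17} for all centered laws of finite variance, see also \cite{NV22}. Less is known in the almost sure sense. Besides Theorem \ref{th.AP}, the concentration inequality of Nguyen and Zeitouni \cite{NZ24} gives $\NN_n/n\to2/\sqrt3$ for centered coefficients that are bounded or satisfy a logarithmic Sobolev inequality. Angst, Pautrel and Poly \cite[Theorem 1.4]{APP22} reach the same conclusion for stationary Gaussian coefficients with an absolutely continuous spectral measure, when the density has some Besov regularity and a negative moment. For dependent non-Gaussian coefficients, the results of Angst, Nguyen and Poly \cite{ANP24} concern the expectation. For infinite variance, we only know of the limit theorems of Iksanov, Kabluchko and Marynych \cite{IKM16}, which hold in windows of size $1/n$.

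\medskip
Our purpose is to remove the assumptions on the law altogether. For independent coefficients we only suppose the following.
\begin{itemize}
\item[(I)] \emph{The vectors $(a_k,b_k)$ are i.i.d.\ and their law is not a Dirac mass.}
\end{itemize}
The two coordinates may be dependent and need not be centered, or even integrable. Dirac masses must be excluded, since $\sum_{k\le n}\cos(kt)$ has $2n+O(1)$ zeros. Under (I), we prove that almost surely
\[
\NN(f_n,[a,b])=\frac{b-a}{2\pi}\,K_n+o(n),
\]
where $K_n$ is the function of the amplitudes defined by
\begin{equation}\label{eq.K}
K_n:=\E_\theta\big[\NN(\widetilde S_n,[0,2\pi))\big],\qquad \widetilde S_n(t):=\sum_{k=1}^n\sqrt{Y_k}\,\cos(kt+\theta_k).
\end{equation}
The study of zeros of such sums with independent phases goes back to Kac \cite{Kac43}. We also prove that \eqref{eq.law} holds \emph{if and only if} $\E[Y_1]<\infty$, and we extend the direct implication to a large class of stationary sequences.

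\medskip
As in \cite{AP21}, we freeze the coefficients and observe $f_n$ in a window of size $1/n$ at the random point $X$, in the spirit of Salem and Zygmund \cite{SZ54}. One then needs a limit theorem for this local process, and the uniform integrability of its number of zeros. Symmetry and the fourth moment enter \cite{AP21} at the second stage, through logarithmic moments of $f_n(X)$. We show that uniform integrability is automatic, because a cluster of many zeros can only occur inside a proportionally long interval on which the polynomial is abnormally small. The local limit theorems come from a martingale estimate that is strong enough to be summed over all possible values of the normalization $B_n$.

\subsection{Two theorems of Salem--Zygmund type}

Local processes will take their values in the separable Hilbert space $\HH$ of entire functions $g$, real on $\R$, such that
\[
\|g\|^2:=\sum_{m\ge0}4^{-m}g^{(m)}(0)^2<\infty .
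\]
Taylor's formula gives
\begin{equation}\label{eq.growth}
|g(z)|\le\|g\|\,e^{2|z|},\qquad z\in\mathbb C,
\end{equation}
so convergence in $\HH$ implies convergence in $\mathcal C^1([0,1])$.

\subsubsection{Coefficients with infinite variance}

Without a second moment the local process need not converge. It is nevertheless asymptotically equivalent to its analogue with independent phases.

\begin{theo}\label{th.heavy}
Assume \emph{(I)} and $\E[Y_1]=\infty$, and set
\[
g_n(t):=\frac{S_n(X+t/n)}{B_n},\qquad \widetilde g_n(t):=\frac{\widetilde S_n(t/n)}{B_n}.
\]
Then $\PP$ almost surely, the law of $(X,g_n)$ under $\PP_X$ and the law of $(X,\widetilde g_n)$ under $\PP_X\otimes\PP_\theta$ form two tight sequences on $\T\times\HH$, whose Prokhorov distance tends to zero.
\end{theo}

\subsubsection{Stationary coefficients}

A \emph{Kolmogorov system} is an invertible probability preserving map $T$, together with a $\sigma$-field $\FF_0$, such that the $\sigma$-fields $\FF_k:=T^{-k}\FF_0$, $k\in\Z$, increase, generate the whole $\sigma$-field and have trivial intersection. Such a system is ergodic, and the shift of an i.i.d.\ sequence is an example. We call \emph{Kolmogorov sequence} a sequence with the law of $(u\circ T^k)$, where $u$ is any complex, centered, square integrable function on such a system. The spectral measure $\mu$ of a stationary sequence $(s_k)$, centered or not, is defined by $\E[s_{k+h}\overline{s_k}]=\int_\T e^{-ihx}\mu(dx)$. That of a Kolmogorov sequence always has a density with respect to $\PP_X$, see Section \ref{sec.stat}.
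\begin{itemize}
\item[(S)] \emph{We have $c_k=u_k+s_k$, where $(u_k)$ is a Kolmogorov sequence with spectral density $\psi$, and $(s_k)$ is a strictly stationary, square integrable sequence whose spectral measure is singular, possibly zero.}
\end{itemize}
Nothing is assumed about the joint law of $(u_k)$ and $(s_k)$.

\begin{theo}\label{th.stat}
Assume \emph{(S)}. Then $\PP$ almost surely, in distribution under $\PP_X$ on $\T\times\HH$,
\[
\big(X,f_n(X+\cdot/n)\big)\xrightarrow[n\to\infty]{}\Big(X,\sqrt{\psi(X)/2}\;g_\infty\Big),
\]
where $g_\infty$ is a centered stationary Gaussian process with covariance $\sin(t)/t$, independent of $X$.
\end{theo}

This extends \cite[Theorem 3]{AP21} and \cite[Theorem 1.6]{APP22}, which concern independent and Gaussian coefficients respectively. It is also an almost sure counterpart of the central limit theorem of Peligrad and Wu \cite{PW10}. Theorems \ref{th.heavy} and \ref{th.stat} are proved in Section \ref{sec.SZ}.

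\subsection{Application to the number of real zeros}

We call a random element $g$ of $\HH$ \emph{non-degenerate} if, almost surely, $g(0)g(1)\ne0$ and $g$ has no multiple zero in $[0,1]$. The passage from the local to the global scale needs no other condition.

\begin{theo}\label{th.transfer}
For $n$ in an infinite set of integers, let $p_n$ be a real trigonometric polynomial of degree at most $n$, either deterministic or random and independent of $X$. Suppose that $(X,p_n(X+\cdot/n))$ converges in distribution on $\T\times\HH$ to $(X,g)$, with $g$ non-degenerate. Then, uniformly over intervals $I\subset[0,2\pi]$,
\[
\frac{\mathbf E[\NN(p_n,I)]}{n}\longrightarrow2\pi\,\mathbf E\big[\1_I(X)\,\NN(g,[0,1])\big],
\]
where $\mathbf E$ integrates over all the randomness involved.
\end{theo}

We can now state our main result.

\begin{theo}\label{th.main}
Assume \emph{(I)} and let $K_n$ be given by \eqref{eq.K}. Then $\PP$ almost surely,
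\begin{equation}\label{eq.main}
\sup_{[a,b]\subset[0,2\pi]}\Big|\NN(f_n,[a,b])-\frac{b-a}{2\pi}K_n\Big|=o(n).
\end{equation}
Moreover, the following dichotomy holds.
\begin{itemize}
\item[a)] If $\E[a_1^2+b_1^2]<\infty$, then almost surely \eqref{eq.law} holds for every $[a,b]\subset[0,2\pi]$.
\item[b)] If $\E[a_1^2+b_1^2]=\infty$, then almost surely the set of limit points of $\NN_n/n$ is $[0,2]$.
\end{itemize}
\end{theo}

The other usual modes of convergence also have exact criteria.

\begin{theo}\label{th.modes}
Assume \emph{(I)} and set $P_n(\varepsilon):=\PP(|\NN_n/n-2/\sqrt3|>\varepsilon)$.
\begin{itemize}
\item[a)] $P_n(\varepsilon)\to0$ for all $\varepsilon>0$ if and only if
\begin{equation}\label{eq.DAN}
x\,\PP(Y_1>x)=o\big(\E[Y_1\wedge x]\big)\quad\text{as }x\to\infty.
\end{equation}
\item[b)] $\sum_nP_n(\varepsilon)<\infty$ for all $\varepsilon>0$ if and only if $\E[a_1^4+b_1^4]<\infty$.
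\item[c)] $\limsup_n\frac1n\log P_n(\varepsilon)<0$ for all $\varepsilon>0$ if and only if $\E[e^{\lambda Y_1}]<\infty$ for some $\lambda>0$.
\end{itemize}
\end{theo}

\begin{rem}
When $a_1$ and $b_1$ have the same law, \eqref{eq.DAN} is the classical criterion for this law to be in the Gaussian domain of attraction. By b) and the Borel--Cantelli Lemmas, the fourth moment is the exact condition for the strong law if the coefficients are drawn afresh for each $n$. Point c) gives the exact class of laws for which the exponential concentration of \cite{NZ24} holds at fixed $\varepsilon$. Unlike \cite{NZ24}, we do not obtain an explicit dependence on $\varepsilon$.
\end{rem}

For tails of stable type, the proportion of real zeros has a limit in distribution.

\begin{coro}\label{cor.stable}
Assume \emph{(I)} and that $\PP(|c_1|>x)$ is regularly varying of index $-\alpha$, with $0<\alpha<2$. Then $\NN_n/n$ converges in distribution, with all its moments, to
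\[
2\pi\,\E_\theta\Big[\NN\Big(t\mapsto\sum_{j\ge1}\Gamma_j^{-1/\alpha}\cos(U_jt+\theta_j),\,[0,1]\Big)\Big].
\]
Here $(\Gamma_j)$ are the points of a standard Poisson process on $\R_+$, and the $U_j$ are i.i.d.\ uniform on $[0,1]$ and independent of $(\Gamma_j)$.
\end{coro}

Finally, the strong law does not require independence.

\begin{theo}\label{th.dep}
Assume \emph{(S)} with $\psi>0$ almost everywhere. Then $\PP$ almost surely, \eqref{eq.law} holds for every $[a,b]\subset[0,2\pi]$. This applies in particular in each of the following cases:
\begin{itemize}
\item[a)] $(a_k,b_k)_{k\in\Z}$ is strictly stationary, square integrable and not deterministic, and the $\sigma$-field $\bigcap_n\sigma(a_k,b_k:k\le-n)$ is trivial;
\item[b)] $(a_k)$ and $(b_k)$ are independent copies of a centered stationary Gaussian sequence, and the absolutely continuous part of its spectral measure has an almost everywhere positive density.
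\end{itemize}
\end{theo}

\begin{rem}
Case a) covers strongly mixing sequences of finite variance, whatever the mixing rate. Case b) removes the regularity, negative moment and absolute continuity assumptions of \cite[Theorem 1.4]{APP22}. The positivity of $\psi$ cannot be dropped, by \cite[Theorem 1.1]{APP22}. Nor can the Kolmogorov property be weakened to ergodicity, as we show in Appendix \ref{app.erg}.
\end{rem}

Theorems \ref{th.transfer} to \ref{th.dep} and Corollary \ref{cor.stable} are proved in Section \ref{sec.zeros}.

\section{Proofs of the theorems of Salem--Zygmund type}\label{sec.SZ}

\subsection{Tightness and identification of limits}\label{sec.tight}

Let $p$ be a trigonometric polynomial of degree at most $N$, and let $g:=p(X+\cdot/N)$. By Parseval's identity,
\begin{equation}\label{eq.parseval}
\E_X[g^{(m)}(0)^2]\le\E_X[p(X)^2]\ \text{ for all } m,\qquad\text{so that}\qquad\E_X\|g\|^2\le\tfrac43\,\E_X[p(X)^2].
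\end{equation}
The sets $\{g:\sum_m2^{-m}g^{(m)}(0)^2\le A\}$ are compact in $\HH$. Hence the local processes of any family of polynomials that is bounded in mean square are tight. This gives the tightness in Theorem \ref{th.heavy}, and in Theorem \ref{th.stat} by the ergodic theorem.

Let $\mathcal W$ be the countable set of polynomials $w(y)=\sum_m\lambda_m(iy)^m$ with rational $\lambda_m$. We write $\|w\|_\infty:=\max_{[0,1]}|w|$ and $L_w(g):=\sum_m\lambda_mg^{(m)}(0)$, so that
\[
L_w\big(S_n(X+\cdot/N)\big)=\re\sum_{k=1}^nw(k/N)\,c_k\,e^{ikX}.
\]
A law on $\T\times\HH$ is determined by the integrals of $e^{i\ell x+iL_w(g)}$ for $\ell\in\Z$ and $w\in\mathcal W$. It is thus enough to study these integrals for one fixed pair $(\ell,w)$.

For $x>0$, let $x^*$ be the power of two such that $x\le x^*<2x$. We may use the scale $n^*$ instead of $n$, and the normalizations $B_n^*,\sqrt{n^*}$ instead of $B_n,\sqrt n$. Indeed, these changes multiply each $g^{(m)}(0)$ by a factor that does not depend on $X$ or $\theta$, and all these factors have positive limits once we extract a subsequence along which $n/n^*$ and $B_n/B_n^*$ converge.

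\subsection{A replacement estimate}

For $z\in\mathbb C$, set $J(z):=\frac1{2\pi}\int_0^{2\pi}\exp(i\re(ze^{i\theta}))\,d\theta$. This real number depends only on $|z|$, and it satisfies $|J(z)|\le1$ and $0\le1-J(z)\le|z|^2/4$. In the next lemma we replace the phases $kX$ by independent ones, one at a time, as in Lindeberg's method.

\begin{lem}\label{lem.replace}
Let $z_1,\dots,z_N$ be complex random variables, independent of $X$ and adapted to a filtration $(\FF_k)$, with $\E[z_k|\FF_{k-1}]=0$ and $\E[|z_k|^2|\FF_{k-1}]\le\Lambda/N$. For $\ell\in\Z$ and $n\le N$, set
\[
\Delta_n:=\E_X\Big[e^{i\ell X}\exp\Big(i\re\sum_{k=1}^nz_ke^{ikX}\Big)\Big]-\1_{\ell=0}\prod_{k=1}^nJ(z_k).
\]
Then, for $0<\varepsilon\le1$,
\[
\PP\Big(\max_{n\le N}\frac{|\Delta_n|}{1+\sum_{k\le n}|z_k|^2}>\varepsilon\Big)\le\frac{30\,\Lambda(1+\Lambda)}{\varepsilon^2N^{1/4}}.
\]
\end{lem}

\begin{proof}
Put $\Phi_k:=e^{i\ell X}\exp(i\re\sum_{j\le k}z_je^{ijX})$. For $m\neq0$, the variable $\gamma_{k,m}:=\E_X[\Phi_{k-1}e^{imkX}]$ is $\FF_{k-1}$-measurable.

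\step{1}{the $\gamma_{k,m}$ are small on average}
Let $b:=\lceil\sqrt N\rceil$, and cut $\{1,\dots,N\}$ into at most $b$ blocks of at most $b$ consecutive integers. If $k$ lies in the block that starts at $k_0$, then
\[
|\gamma_{k,m}|^2\le2\big|\E_X[\Phi_{k_0-1}e^{imkX}]\big|^2+2\,\E_X|\Phi_{k-1}-\Phi_{k_0-1}|^2 .
\]
By Bessel's inequality, the first terms add up to at most $2$ over the block. The second term is at most $\sum_{k_0\le j<k}|z_j|^2$, whose mean is at most $b\Lambda/N$. Thus, for every $m\ne0$,
\begin{equation}\label{eq.gamma}
\sum_{k=1}^N\E|\gamma_{k,m}|^2\le2b+b\Lambda\le4(1+\Lambda)\sqrt N.
\end{equation}

\step{2}{a recursion}
Let $v(\theta):=\re(ze^{i\theta})$ and $r:=e^{iv}-J(z)-iv$. The function $r$ has mean zero. Since $v''=-v$, we have $r''=-iv(e^{iv}-1)-(v')^2e^{iv}$, whence $|r''|\le v^2+(v')^2=|z|^2$. The Fourier coefficients of $r$ therefore satisfy $|r_m(z)|\le|z|^2/m^2$. Inserting this expansion in $\Phi_k=\Phi_{k-1}\exp(i\re(z_ke^{ikX}))$, we get
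\[
\Delta_0=0,\qquad \Delta_k=J(z_k)\Delta_{k-1}+e_k+e_k',
\]
where
\[
e_k:=\frac i2\big(z_k\gamma_{k,1}+\overline{z_k}\,\gamma_{k,-1}\big),\qquad e'_k:=\sum_{m\ne0}r_m(z_k)\gamma_{k,m}.
\]
The $e_k$ are martingale differences. Conditioning on $\FF_{k-1}$, and using \eqref{eq.gamma} and the Cauchy--Schwarz inequality, we find
\[
\sum_k\E|e_k|^2\le\frac{4\Lambda(1+\Lambda)}{\sqrt N},\qquad
\sum_k\E|e'_k|\le\frac\Lambda N\sum_{m\neq0}\frac1{m^2}\sum_k\E|\gamma_{k,m}|\le\frac{7\Lambda\sqrt{1+\Lambda}}{N^{1/4}}.
\]

\step{3}{conclusion}
Let $E_k:=\sum_{j\le k}(e_j+e'_j)$ and $W:=\max_{k\le N}|E_k|$. By the inequalities of Doob and Markov, $\PP(W>\varepsilon)\le30\Lambda(1+\Lambda)\varepsilon^{-2}N^{-1/4}$. The recursion can be written as
\[
\Delta_k-E_k=J(z_k)(\Delta_{k-1}-E_{k-1})+(J(z_k)-1)E_{k-1}.
\]
Hence $|\Delta_n-E_n|\le\frac W4\sum_{k\le n}|z_k|^2$, and so $|\Delta_n|\le W(1+\sum_{k\le n}|z_k|^2)$.
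\end{proof}

\subsection{Coefficients with infinite variance}

\begin{proof}[Proof of Theorem \ref{th.heavy}]
For $q\in\{1,2\}$ and $B>0$, put $h_q(B):=\E[(|c_1|/B)^q\wedge1]$. This function is continuous and non-increasing, with limits $\PP(c_1\ne0)>0$ at zero and $0$ at infinity.

\step{1}{the normalization is not too small}
We claim that almost surely
\begin{equation}\label{eq.apriori}
n\,h_2(B_n)\le n^{1/10}\ \text{ for large }n,\qquad\text{and}\qquad\sqrt n\,h_1(B_n)\to0.
\end{equation}
Since $\E[Y_1]=\infty$, we have $B_n^2/n\to\infty$ almost surely. For every $A>0$,
\[
\sum_{k\le n}|c_k|\le An+B_n\big(\#\{k\le n:|c_k|>A\}\big)^{1/2},
\]
so the law of large numbers gives $\sum_{k\le n}|c_k|=o(\sqrt nB_n)$. Take $t_n:=n^{1/10}$ if $q=2$, and $t_n:=\varepsilon\sqrt n$ if $q=1$, with $\varepsilon>0$ arbitrary. In both cases $\sum_{k\le n}(|c_k|/B_n)^q<t_n/2$ eventually.

For large $n$, choose a deterministic $\beta_n$ with $nh_q(\beta_n)=t_n$. Chernoff's bound for independent variables in $[0,1]$ gives
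\[
\PP\Big(\sum_{k\le n}\big((|c_k|/\beta_n)^q\wedge1\big)\le t_n/2\Big)\le e^{-t_n/8}.
\]
By the Borel--Cantelli Lemma, $\sum_{k\le n}(|c_k|/\beta_n)^q>t_n/2$ eventually. Hence $B_n>\beta_n$ and $nh_q(B_n)\le t_n$ eventually, which proves \eqref{eq.apriori}.

\step{2}{a union bound over all normalizations}
Fix $\ell\in\Z$ and $w\in\mathcal W$, and let $N$ and $B$ be powers of two. Call $B$ \emph{admissible} for $N$ if $Nh_2(B)\le2N^{1/10}$. For large $N$ there is a smallest admissible value $B_{\min}$. With $m_B:=\E[c_1\1_{|c_1|\le B}]$, Lemma \ref{lem.replace} applies to
\[
z_k:=w(k/N)\,\frac{c_k\1_{|c_k|\le B}-m_B}{B},\qquad\Lambda_B:=\|w\|_\infty^2\,\frac{N\,\E[Y_1\1_{|c_1|\le B}]}{B^2}.
\]
Summing a geometric series under the expectation, we obtain
\[
\sum_{B\ge B_{\min}}\Lambda_B\le\tfrac43\|w\|_\infty^2\,Nh_2(B_{\min})=O(N^{1/10}).
\]
The bounds of Lemma \ref{lem.replace}, added over all admissible $B$, are thus $O(\varepsilon^{-2}N^{1/5-1/4})$. This is summable over the powers of two $N$. Consequently, almost surely,
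\begin{equation}\label{eq.unif}
\sup_{B\text{ admissible}}\ \max_{n\le N}\ \frac{|\Delta_n|}{1+\sum_{k\le n}|z_k|^2}\xrightarrow[N\to\infty]{}0.
\end{equation}

\step{3}{removing the truncation and the centering}
Take $N=n^*$ and $B=B_n^*$. By \eqref{eq.apriori}, $B$ is admissible for large $n$. Moreover $|c_k|\le B$ for all $k\le n$. Hence the numbers $z'_k:=w(k/N)c_k/B$ satisfy
\[
\sum_{k\le n}|z'_k|^2\le\|w\|_\infty^2,\qquad\sum_{k\le n}|z_k-z'_k|^2\le\|w\|_\infty^2\,n\,h_1(B_n)^2\longrightarrow0.
\]
Since $\prod_kJ(z_k)=\E_\theta[\exp(i\re\sum_kz_ke^{i\theta_k})]$, both terms of $\Delta_n$ are $1$-Lipschitz functions of $(z_k)_{k\le n}$ for the Euclidean norm. So \eqref{eq.unif} shows that $\Delta_n$, computed with $z'$ in place of $z$, tends to zero. This reads
\[
\E_X\Big[e^{i\ell X+iL_w(S_n(X+\cdot/N)/B)}\Big]-\1_{\ell=0}\,\E_\theta\Big[e^{iL_w(\widetilde S_n(\cdot/N)/B)}\Big]\longrightarrow0.
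\]
By Section \ref{sec.tight}, the two tight sequences of the statement have the same limit along any subsequence where both converge. This proves the theorem.
\end{proof}

\subsection{Stationary coefficients}\label{sec.stat}

We use the martingale decomposition of Fourier transforms, as in \cite{PW10}. On a Kolmogorov system, let $\mathcal D:=\mathbb L^2(\FF_0)\ominus\mathbb L^2(\FF_{-1})$. Every centered $u\in\mathbb L^2$ is the orthogonal sum of the differences $\E[u|\FF_j]-\E[u|\FF_{j-1}]$. In other words $u=\sum_{j\in\Z}d_j\circ T^j$, with $d_j\in\mathcal D$ and $\sum_j\E|d_j|^2=\E|u|^2$. Set
\[
D(x):=\sum_je^{-ijx}d_j,\qquad\psi(x):=\E|D(x)|^2,
\]
where the series converges in $\mathbb L^2(\PP\otimes\PP_X)$. Both $\E[u_h\overline{u_0}]$ and $\E_X[e^{-ihX}\psi(X)]$ equal $\sum_j\E[d_j\overline{d_{j+h}}]$, so $\psi$ is the spectral density of $(u_k)$.

\begin{proof}[Proof of Theorem \ref{th.stat}]
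Fix $\ell$ and $w$, write $N=n^*$, and put
\[
\Xi_n:=\frac1{\sqrt N}\re\sum_{k\le n}w(k/N)u_ke^{ikX},\qquad q_n:=\int_0^{n/N}|w(y)|^2dy.
\]
In the first two steps we prove that almost surely
\begin{equation}\label{eq.goal}
\E_X\big[e^{i\ell X}\big(e^{i\Xi_n}-e^{-q_n\psi(X)/4}\big)\big]\longrightarrow0.
\end{equation}
This statement depends only on the law of $(u_k)$, so we may take $u_k=u\circ T^k$.

\step{1}{finitely many bounded $d_j$}
Suppose that the $d_j$ are bounded and that all but finitely many vanish. For complex rational numbers $\alpha_j$, put $d^\alpha:=\sum_j\alpha_jd_j$ and $z_k:=N^{-1/2}w(k/N)\,d^\alpha\circ T^k$. Lemma \ref{lem.replace} applies with a constant $\Lambda$. By the Borel--Cantelli Lemma along the powers of two, and by the ergodic theorem, almost surely for all such $\alpha$,
\[
\Delta_n\to0\qquad\text{and}\qquad\frac1n\sum_{k\le n}|d^\alpha\circ T^k|^2\to\E|d^\alpha|^2.
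\]
Fix such an outcome and a subsequence along which $n/N$ converges, and let $q:=\lim q_n$. Summation by parts gives $\sum_{k\le n}|z_k|^2\to q\,\E|d^\alpha|^2$. Since $\log J(z)=-|z|^2/4+O(|z|^4)$ near zero, we get $\prod_{k\le n}J(z_k)\to\exp(-q\,\E|d^\alpha|^2/4)$.

The vectors $V_n$ with coordinates
\[
V_n^j:=\frac1{\sqrt N}\sum_{k\le n}w(k/N)\,(d_j\circ T^k)\,e^{ikX}
\]
are bounded in $\mathbb L^2(\PP_X)$. It follows that $(X,V_n)$ converges in distribution to $(X,V)$, where $V$ is independent of $X$ and $\exp(i\re\sum_j\alpha_jV^j)$ has mean $\exp(-q\,\E|d^\alpha|^2/4)$ for all complex $\alpha$. As $w$ is Lipschitz on compact sets, a shift of the summation index gives
\[
\Xi_n=\re\sum_je^{-ijX}V_n^j+O(N^{-1/2}).
\]
We pass to the limit and condition on $X$, which amounts to taking $\alpha_j=e^{-ijX}$. This gives \eqref{eq.goal}.

\step{2}{approximation}
Bounded functions are dense in $\mathcal D$, since $h-\E[h|\FF_{-1}]$ is bounded whenever $h$ is. So, given $u$ and $\varepsilon>0$, there is $u'$ as in Step 1 with $\E|u-u'|^2\le\varepsilon^2$. We mark with a prime the objects attached to $u'$. Then
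\[
\E_X\big[(\sqrt{\psi(X)}-\sqrt{\psi'(X)})^2\big]\le\E_X\E|D(X)-D'(X)|^2\le\varepsilon^2.
\]
By Parseval's identity and the ergodic theorem, $\limsup_n\E_X|\Xi_n-\Xi'_n|^2\le\|w\|^2_\infty\varepsilon^2$ almost surely. The functions $y\mapsto e^{iy}$ and $y\mapsto e^{-q_ny^2/4}$ are Lipschitz uniformly in $n$. Letting $\varepsilon\to0$ along a sequence proves \eqref{eq.goal} for $u$.

Let $G_v$ be the centered stationary Gaussian process with covariance $\frac12\int_0^v\cos(yt)\,dy$. The variance of $L_w(G_v)$ is $\frac12\int_0^v|w|^2$. So, when $s=0$ and $n/N\to v$, \eqref{eq.goal} identifies the limit of $S_n(X+\cdot/N)/\sqrt N$, jointly with $X$, as $\sqrt{\psi(X)}\,G_v$. The process $v^{-1/2}G_v(\cdot/v)$ has the law of $g_\infty/\sqrt2$ for every $v$. The theorem follows in the case $s=0$.

\step{3}{the singular part is negligible}
Let $\mu$ be the spectral measure of $(s_k)$. By the ergodic theorem, the limits $\rho(h):=\lim_n\frac1n\sum_{k\le n}s_{k+h}\overline{s_k}$ exist almost surely and in $\mathbb L^1$. They form a positive definite sequence, so $\rho(h)=\int e^{-ihx}\mu_\omega(dx)$ for a random measure $\mu_\omega$ whose mean is $\mu$. Almost surely, $\mu_\omega$ is carried by a fixed Lebesgue null set that carries $\mu$.

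Put $\Sigma_n(x):=n^{-1/2}\sum_{k\le n}w(k/n)s_ke^{ikx}$. By summation by parts, the Fourier coefficients of the measure $|\Sigma_n|^2d\PP_X$ converge to $\rho(h)\int_0^1|w|^2$. This measure thus converges weakly to a multiple of $\mu_\omega$. In particular $\int_F|\Sigma_n|^2d\PP_X\to0$ for every compact set $F$ with $\mu_\omega(F)=0$, and $\PP_X(F)$ can be taken arbitrarily close to one. Hence $\Sigma_n(X)\to0$ in $\PP_X$-probability, and $(s_k)$ does not affect the limit.
\end{proof}

\section{Asymptotics for the number of real zeros}\label{sec.zeros}

\subsection{A deterministic bound on clusters of zeros}

Jensen's formula is a standard tool in this subject, see for instance \cite{NV22,NZ24}. We center it at the nearest point where the polynomial is not small. No lower bound is then needed at the other points.

\begin{lem}\label{lem.cluster}
Let $p$ be a real trigonometric polynomial of degree at most $n$. Set $Z(x):=\NN(p,[x,x+1/n])$ and $Q(x):=\|p(x+\cdot/n)\|$. For every $A\ge1$,
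\[
\E_X\big[Z(X)\,\1_{Z(X)>13A}\big]\le7\,\PP_X\big(Q(X)>e^A|p(X)|\big).
\]
\end{lem}

\begin{proof}
We may assume $p\ne0$. Then $Q$ is positive, and it is continuous by Bernstein's inequality. So $G:=\{x\in\T:Q(x)\le e^A|p(x)|\}$ is closed and contains no zero of $p$. If $G$ is empty, the result follows from $\E_X[Z(X)]=\NN(p,[0,2\pi))/(2\pi n)\le1/\pi$.

Otherwise, let $y\in G$ and $r>0$. We apply Jensen's formula to $p(y+\cdot/n)$ on the disc of radius $er$. Together with \eqref{eq.growth}, it gives
\begin{equation}\label{eq.jensen}
\NN\big(p,[y-r/n,y+r/n]\big)\le\log\frac{Q(y)e^{2er}}{|p(y)|}\le A+6r.
\end{equation}
If $x$ is within distance $A/n$ of $G$, then \eqref{eq.jensen} with $r=A+1$ gives $Z(x)\le13A$. So if $Z(x)>13A$, the interval $[x,x+1/n]$ lies in a connected component $U$ of $\T\setminus G$ of length $|U|\ge A/n$. The endpoints of $U$ belong to $G$, and \eqref{eq.jensen} with $r=n|U|$ gives
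\[
\NN(p,U)\le A+6n|U|\le7n|U|.
\]
Each zero is counted in $Z(x)$ for a set of $x$ of measure $1/n$. Hence $\int_UZ\,\1_{Z>13A}\,dx\le7|U|$, and it remains to sum over the components $U$.
\end{proof}

\subsection{From the local to the global scale}

\begin{proof}[Proof of Theorem \ref{th.transfer}]
Write $g_n:=p_n(X+\cdot/n)$ and $Z_n:=\NN(g_n,[0,1])$. The map $\NN(\cdot,[0,1])$ is locally constant in $\mathcal C^1([0,1])$ near any function whose zeros are simple and interior. Thus $(X,Z_n)$ converges in distribution to $(X,\NN(g,[0,1]))$. By Lemma \ref{lem.cluster} and the portmanteau theorem,
\[
\limsup_n\mathbf E[Z_n\1_{Z_n>13A}]\le7\,\mathbf P\big(\|g\|\ge e^A|g(0)|\big).
\]
The right-hand side tends to zero as $A\to\infty$, because $g(0)\neq0$. So $(Z_n)$ is uniformly integrable, and $\mathbf E[\phi(X)Z_n]\to\mathbf E[\phi(X)\NN(g,[0,1])]$ for every continuous $\phi$ on $\T$.

As in \cite[Lemma 3]{AP21}, Fubini's theorem gives
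\[
2\pi\,\E_X[\phi(X)Z_n]=\sum_y\int_{y-1/n}^y\phi(x)\,dx=\frac1n\sum_y\phi(y)+o(1),
\]
where $y$ runs over the zeros of $p_n$ in $\T$. The error is uniform, since there are at most $2n$ zeros. The mean counting measure of the zeros, divided by $n$, therefore converges weakly to the measure $I\mapsto2\pi\mathbf E[\1_I(X)\NN(g,[0,1])]$. This limit has no atom, so the convergence is uniform over intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.dep}]
The process $g_\infty$ is non-degenerate by Bulinskaya's Lemma, and by Rice's formula its mean number of zeros in $[0,1]$ is $1/(\pi\sqrt3)$, see \cite{AW09}. Since $\psi(X)>0$, Theorems \ref{th.stat} and \ref{th.transfer} give \eqref{eq.law}.

In case a), the shift with $\FF_k=\sigma(c_j:j\le k)$ is a Kolmogorov system. Take $u_k=c_k-\E[c_0]$ and $s_k=\E[c_0]$. The spectral measure of $(s_k)$ is carried by $\{0\}$. The closed linear spans of $\{u_k:k\le-n\}$ intersect in $\{0\}$, and $u_0\neq0$. By Kolmogorov's criterion for linearly regular sequences \cite[Chapter 17]{IL71}, these two facts imply that $\log\psi$ is integrable. In particular $\psi>0$ almost everywhere.

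In case b), the Lebesgue decomposition of the spectral measure represents each of $(a_k)$ and $(b_k)$, in law, as a two-sided moving average of i.i.d.\ Gaussian variables plus a stationary Gaussian sequence with singular spectral measure. So (S) holds with $\psi>0$ almost everywhere.
\end{proof}

\subsection{Independent phases and dominant coefficients}

The next two lemmas concern deterministic amplitudes. The first one describes $K_n$, and its proof is deferred to Appendix \ref{app.phase}.

\begin{lem}\label{lem.phase}
For $n$ in an infinite set, let $(\pi_{k,n})_{k\le n}$ be a probability vector. Let $K_n$ be the mean number of zeros over a period of $\sum_k\sqrt{\pi_{k,n}}\cos(kt+\theta_k)$, and let $\widetilde g_n(t):=\sum_k\sqrt{\pi_{k,n}}\cos(kt/n+\theta_k)$.
\begin{itemize}
\item[a)] If $\widetilde g_n\to g$ in distribution, then $g$ is non-degenerate and $K_n/n\to2\pi\,\mathbf E[\NN(g,[0,1])]$.
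\item[b)] If $\max_k\pi_{k,n}\to0$, then $K_n/n=2\big(\sum_k(k/n)^2\pi_{k,n}\big)^{1/2}+o(1)$.
\end{itemize}
\end{lem}

We shall apply it with $\pi_{k,n}:=Y_k/B_n^2$, setting $\pi_{k,n}:=1/n$ when $B_n=0$. Under (I), almost surely $B_n>0$ for large $n$.

\begin{lem}\label{lem.dominant}
For every $\varepsilon>0$ there are $\delta\in(0,1)$ and $n_0$ such that, for all $n\ge n_0$, all $k\le n$ and all values of the coefficients,
\[
Y_k>0\ \text{ and }\sum_{j\le n,\,j\ne k}Y_j\le\delta Y_k\quad\Longrightarrow\quad|\NN_n-2k|\le\varepsilon n.
\]
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $n\to\infty$, $\delta\to0$ and $k/n\to y\in[0,1]$. By \eqref{eq.parseval}, the process $S_n(X+t/n)/|c_k|$ differs from $\cos(kt/n+kX+\arg c_k)$ by a term that tends to zero in $\mathbb L^2(\PP_X;\HH)$. The phase $kX+\arg c_k$ is uniform. So, after extraction, this process converges jointly with $X$, and its limit has the law of $\cos(yt+\theta_1)$. That limit is non-degenerate, even if $y=0$, and it has $y/\pi$ zeros in $[0,1]$ on average. Theorem \ref{th.transfer} gives $\NN_n/n\to2y$, a contradiction.
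\end{proof}

\subsection{Proof of the main theorem}

From now on we assume (I). For $x>0$ we set
\[
M(x):=\E[Y_1\wedge x],\qquad\varphi(x):=\frac x{M(x)},
\]
and we put $\varphi(0):=0$. On $(0,\infty)$ the function $\varphi$ is continuous and non-decreasing, with limits $1/\PP(Y_1>0)$ at zero and $+\infty$ at infinity.

\begin{proof}[Proof of Theorem \ref{th.main}]
We treat finite and infinite variance separately.

\step{1}{finite variance}
Suppose $\E[Y_1]<\infty$. Point a) is a special case of Theorem \ref{th.dep} a). By the law of large numbers, almost surely $\max_k\pi_{k,n}\to0$ and $\sum_k(k/n)^2\pi_{k,n}\to1/3$. Lemma \ref{lem.phase} b) gives $K_n/n\to2/\sqrt3$, and \eqref{eq.main} follows.

\step{2}{proof of \eqref{eq.main} for infinite variance}
Suppose $\E[Y_1]=\infty$, and fix an outcome for which Theorem \ref{th.heavy} holds. From any subsequence we can extract another one along which $\widetilde g_n$ converges to some $g$. Then $(X,g_n)\to(X,g)$, with $g$ independent of $X$. By Lemma \ref{lem.phase} a) and Theorem \ref{th.transfer}, both $\NN(f_n,[a,b])/n$ and $(b-a)K_n/(2\pi n)$ tend to $(b-a)\,\mathbf E[\NN(g,[0,1])]$, uniformly in $[a,b]$. This proves \eqref{eq.main}.

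\step{3}{one coefficient dominates infinitely often}
Still assuming $\E[Y_1]=\infty$, fix an integer $q\ge2$ and $\delta\in(0,1)$. We claim that almost surely, infinitely many $k$ satisfy
\begin{equation}\label{eq.dom}
Y_k>0\qquad\text{and}\qquad\sum_{j\le qk,\,j\ne k}Y_j\le\delta Y_k.
\end{equation}
With the sum restricted to $j<k$ this is a result of Kesten \cite{Kes71}. We use the truncated mean, as in \cite{Eri73}.

The variables $(Y_1\wedge x)/M(x)$ have mean one, tend to zero as $x\to\infty$, and are bounded by $\varphi(Y_1)$. By dominated convergence, this forces $\E[\varphi(Y_1)]=\infty$. For a large constant $A$, choose $x_k$ with $\varphi(x_k)=Ak$. Then
\[
\sum_k\PP(Y_k>x_k)\ge\sum_k\PP(\varphi(Y_1)>Ak)=\infty.
\]
So for each $k_0$, the time $\tau:=\min\{k\ge k_0:Y_k>x_k\}$ is almost surely finite.

Given $\tau=k$, each $Y_j$ with $j\ne k$ has either its original law or this law conditioned on $Y_j\le x_j$. In both cases $\E[Y_j\wedge x_k\,|\,\tau=k]\le M(x_k)$. Since $\delta<1$, if a sum of the $Y_j$ exceeds $\delta x_k$ then so does the sum of the $Y_j\wedge x_k$. Markov's inequality thus gives
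\[
\PP\Big(\sum_{j\le qk,\,j\ne k}Y_j>\delta x_k\ \Big|\ \tau=k\Big)\le\frac{qk\,M(x_k)}{\delta x_k}=\frac q{\delta A}.
\]
Hence \eqref{eq.dom} holds for some $k\ge k_0$ with probability at least $1-q/(\delta A)$. The claim follows, because $A$ and $k_0$ are arbitrary.

\step{4}{the limit points}
Take the $\delta$ that Lemma \ref{lem.dominant} provides for $\varepsilon=1/q$. If $k$ is large and satisfies \eqref{eq.dom}, then $|\NN_n/n-2k/n|\le1/q$ for all $n$ between $k$ and $qk$. In this range $2k/n$ decreases from $2$ to $2/q$, by steps of size at most $2/k$. Since $q$ is arbitrary, almost surely every point of $[0,2]$ is a limit point of $\NN_n/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.stable}]
Rank the weights $\pi_{k,n}$ in decreasing order, breaking ties at random. The tail of $Y_1$ is regularly varying of index $-\alpha/2\in(-1,0)$. By \cite{LWZ81}, the ranked weights then converge, in the sense of finite dimensional distributions, to $\pi_j:=\Gamma_j^{-2/\alpha}/\sum_i\Gamma_i^{-2/\alpha}$. Their indices form an independent uniform permutation, so these indices divided by $n$ converge to $(U_j)$.

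By Skorokhod's theorem, we may assume that all these convergences are almost sure. The weights then converge in $\ell^1$ by Scheff\'e's Lemma. Hence, under $\PP_\theta$, the process $\widetilde g_n$ converges in distribution to $\sum_j\sqrt{\pi_j}\cos(U_jt+\theta_j)$. Lemma \ref{lem.phase} a) gives the limit law of $K_n/n$. We conclude by \eqref{eq.main} and the bound $\NN_n/n\le2$.
\end{proof}

\subsection{The other modes of convergence}

\begin{proof}[Proof of Theorem \ref{th.modes}]
We begin with the three necessary conditions, which all come from one inequality.

\step{1}{necessity}
Let $\delta$ and $n_0$ be given by Lemma \ref{lem.dominant} for $\varepsilon=1/10$, and suppose that $n_0\le n\le\delta\varphi(x)/2$. The events
\[
\Big\{Y_k>x,\ \sum_{j\le n,\,j\ne k}Y_j\le\delta x\Big\},\qquad 4n/5\le k\le n,
\]
are disjoint, and each of them implies $\NN_n\ge3n/2$. By independence and Markov's inequality for the variables $Y_j\wedge x$, each has probability at least $\PP(Y_1>x)/2$. Therefore
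\begin{equation}\label{eq.lower}
P_n(1/4)\ge\PP(\NN_n\ge3n/2)\ge\frac n{10}\,\PP(Y_1>x).
\end{equation}
If $P_n(1/4)\to0$, the choice $n=\lfloor\delta\varphi(x)/2\rfloor$ shows that $\varphi(x)\PP(Y_1>x)\to0$, which is \eqref{eq.DAN}.

Suppose now that $P_n(\varepsilon)$ is summable for every $\varepsilon$. Then $\NN_n/n$ converges almost surely, so $\E[Y_1]<\infty$ by Theorem \ref{th.main} b). We may thus take $x=Cn$ in \eqref{eq.lower}, with $C:=2\E[Y_1]/\delta$. We obtain $\sum_nn\,\PP(Y_1>Cn)<\infty$, that is $\E[Y_1^2]<\infty$. If $P_n(1/4)$ moreover decays exponentially, then so does $\PP(Y_1>Cn)$, and $Y_1$ has an exponential moment.

\step{2}{sufficiency in a)}
Assume \eqref{eq.DAN}. It is classical that $\max_k\pi_{k,n}\to0$ in probability \cite{OB80}, and we recall the argument. Fix $A>0$ and, for large $n$, choose $x_n$ with $\varphi(x_n)=n/A$. Then $n\PP(Y_1>x_n)\to0$, while $\sum_{k\le n}(Y_k\wedge x_n)/x_n$ has mean $A$ and variance at most $A$. So $\max_k\pi_{k,n}\le2/A$ with probability at least $1-4/A-o(1)$.

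Next, put $h_k:=(k/n)^2-\frac1n\sum_{j\le n}(j/n)^2$. The weights are exchangeable and $\sum_kh_k=0$, so
\[
\E\Big[\Big(\sum_kh_k\pi_{k,n}\Big)^2\Big]=\big(\E[\pi_{1,n}^2]-\E[\pi_{1,n}\pi_{2,n}]\big)\sum_kh_k^2\le\E\Big[\sum_k\pi_{k,n}^2\Big]\le\E\big[\max_k\pi_{k,n}\big]\to0.
\]
Thus $\sum_k(k/n)^2\pi_{k,n}\to1/3$ in probability. Applying Lemma \ref{lem.phase} b) along almost surely convergent subsequences, we get $K_n/n\to2/\sqrt3$ in probability. The same holds for $\NN_n/n$ by \eqref{eq.main}.

\step{3}{sufficiency in b) and c)}
Following the scheme of \cite{NS09,NZ24}, we combine stability of the number of zeros with concentration of measure. Assume $\E[Y_1]<\infty$ and fix $\varepsilon>0$. Let $\mathcal B_n\subset\mathbb C^n$ be the set of coefficient vectors for which $|\NN_n/n-2/\sqrt3|>\varepsilon$, and let $d_n(c):=\frac1n\operatorname{dist}(c,\mathcal B_n)^2$ for the Euclidean distance.

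Almost surely, $\liminf_nd_n(c_1,\dots,c_n)>0$. Indeed, by \eqref{eq.parseval}, a perturbation of the coefficients of norm $o(\sqrt n)$ along a subsequence does not change the limit in Theorem \ref{th.stat}. By Theorem \ref{th.transfer}, the perturbed vectors are then eventually outside $\mathcal B_n$. So there is $\eta>0$ such that $\PP(d_n>8\eta)\ge3/4$ for large $n$.

Choose $A>0$ with $\E[Y_1\1_{Y_1>A}]<\eta$, and set
\[
R_n(c):=\frac1n\sum_{k\le n}|c_k|^2\1_{|c_k|^2>A},\qquad\mathcal A_n:=\{d_n>8\eta,\ R_n\le\eta\}.
\]
For large $n$, the set $\mathcal A_n$ has probability at least $1/2$. Suppose that $R_n(c')\le\eta$ and that $c'$ differs from some $c\in\mathcal A_n$ in at most $\eta n/A$ coordinates. On these coordinates, both $c$ and $c'$ have squared norm at most $2\eta n$. Hence $|c-c'|^2\le8\eta n$, and so $c'\notin\mathcal B_n$.

Under a product measure with $n$ factors, the Hamming distance to a set of probability at least $1/2$ exceeds $t$ with probability at most $2e^{-t^2/n}$, see \cite[Proposition 2.1.1]{Tal95}. Consequently, for large $n$,
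\[
P_n(\varepsilon)\le2e^{-\eta^2n/A^2}+\PP(R_n>\eta).
\]
Here $R_n$ is an average of i.i.d.\ variables whose mean is less than $\eta$. If they have a finite variance, the last term is summable by the Hsu--Robbins theorem \cite{HR47}. If they have an exponential moment, it decays exponentially by Chernoff's bound.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem.phase}}\label{app.phase}

Suppose that $\widetilde g_n\to g$ in distribution. After extraction, $r:=\lim_n\max_k\sqrt{\pi_{k,n}}$ exists, and the measures $\sum_k\pi_{k,n}\delta_{k/n}$ converge weakly to a probability measure $\nu$ on $[0,1]$.

If $r=0$, Lindeberg's theorem shows that $g$ is a centered stationary Gaussian process with covariance $\frac12\int\cos(yt)\,\nu(dy)$. Its paths are smooth and $g(t)$ has a bounded density, so $g$ is non-degenerate by Bulinskaya's Lemma. Rice's formula gives
\begin{equation}\label{eq.rice}
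\mathbf E[\NN(g,[0,1])]=\frac1\pi\Big(\int y^2\,\nu(dy)\Big)^{1/2}.
\end{equation}
This remains true for $\nu=\delta_0$, since $g$ is then a non-zero constant.

If $r>0$, we isolate the largest term and extract again. We obtain, in law,
\[
g(t)=F(t,\theta):=r\cos(yt+\theta)+h(t),
\]
where $y\in[0,1]$, the process $h$ is a limit of the remaining sums, and $\theta$ is uniform and independent of $h$. In particular, the laws of $g(0)$ and $g(1)$ have no atom. The same alternative, applied to the remaining sums, shows that $h(0)$ is either centered Gaussian, possibly null, or without atom. In both cases $|h(0)|\ne r$ almost surely.

Fix such a function $h$. By analyticity, only finitely many $t\in[0,1]$ satisfy $|h(t)|=r$. Hence only finitely many points of $[0,1]\times\T$ satisfy $F=\partial_\theta F=0$. Near any other zero of $F$, the set $\{F=0\}$ is the graph of a smooth function $\theta(t)$, and $\partial_tF$ vanishes on this graph exactly where $\theta'(t)=0$. Countably many such graphs cover these zeros. By Sard's theorem, the set of $\theta$ for which $F(\cdot,\theta)$ has a multiple zero in $[0,1]$ is therefore Lebesgue null. So $g$ is non-degenerate in this case too.

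Now let $p_n(t):=\sum_k\sqrt{\pi_{k,n}}\cos(kt+\theta_k)$. Since the phases are uniform, $(X,p_n(X+\cdot/n))$ has the same law as $(X,\widetilde g_n)$. Theorem \ref{th.transfer} then completes the proof of a). Point b) follows from a) and \eqref{eq.rice}, by tightness and extraction of subsequences. \qed

\subsection{Ergodicity is not sufficient}\label{app.erg}

Let $c_k:=\exp(i(\xi+k\zeta+k^2\alpha))$, where $\xi,\zeta$ are independent and uniform on $\T$. This sequence is bounded and centered, with spectral density $\psi=1$. It is generated by the skew shift $(\xi,\zeta)\mapsto(\xi+\zeta+\alpha,\zeta+2\alpha)$, so it is stationary, and it is ergodic when $\alpha/\pi$ is irrational. We show that \eqref{eq.law} fails for some such $\alpha$.

Let $\sigma_n(\alpha)$ be the mean number of sign changes of $S_n$ over a period. By Fatou's Lemma, $\sigma_n$ is lower semicontinuous. Suppose that $\alpha=2\pi p/q$ and that $n$ is an odd multiple of $q$. With $y:=t+\zeta$ and $P(y):=\sum_{k=1}^qe^{ik^2\alpha+iky}$, we have
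\[
S_n(t)=\frac{\sin(ny/2)}{\sin(qy/2)}\ \re\Big(e^{i\xi}P(y)\,e^{i(n-q)y/2}\Big).
\]
The first factor has $n-q$ simple zeros. The second one only contains frequencies larger than $(n-q)/2$, so it changes sign at least $n-q$ times by the Sturm--Hurwitz theorem. For almost every $\xi$, the common zeros of the two factors are zeros of $P$, and there are at most $q$ of these. Hence $\sigma_n(\alpha)\ge2n-4q$.

For each $n_0$, the set of $\alpha$ such that $\sigma_n(\alpha)>3n/2$ for some $n\ge n_0$ is therefore open and dense. By Baire's theorem, there is $\alpha$ with $\alpha/\pi$ irrational such that $\E[\NN_n]>3n/2$ for infinitely many $n$. For this $\alpha$, the bounded sequence $\NN_n/n$ does not converge to $2/\sqrt3$, even in probability.

\end{document}
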